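\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{sit}[thm]{Situation}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Star}{Star}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\Htop}{H^{\mathrm{top}}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\NR}{N_{\mathbb R}}
\newcommand{\ZC}{Z_{\overline C}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}

\begin{document}

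\title{Lifting Non-proper Tropical Intersections in Singular Ambient Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a reduced subscheme of an algebraic torus $T$ over a non-archimedean field, let $X$ and $X'$ be subschemes of $Y$ with $X'$ of codimension $c$, and let $C$ be a connected component of $\trop(X)\cap\trop(X')$. For $Y=T$, X.~He proved that the part of the refined intersection product lying over $\ol C$ tropicalizes to the tropical intersection product on $C$, up to rational equivalence in a toric compactification. We prove this for general $Y$, provided that along $C$ the variety $\trop(Y)$ is smooth in codimension $2c$ and $\trop(X')$ is locally cut out by piecewise linear functions. Both conditions may fail on a subset of $C$ of less than the expected dimension. The remaining singularities of $\trop(Y)$ are arbitrary, as is the characteristic, and $\ol Y$ has to be smooth only along the intersection. We show that the number $2c$ and the bound on the exceptional subset are optimal, and that for fans the condition on $\trop(X')$ is necessary.
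\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed non-archimedean field with nontrivial valuation, and let $T$ be an algebraic torus over $K$. Given closed subschemes $X$ and $X'$ of an ambient scheme $Y\subseteq T$, one would like to read off their intersection product in $Y$ from the three tropicalizations. Osserman and Payne \cite{OP} showed that this can be done where $\trop(X)$ and $\trop(X')$ meet properly in the interior of a facet of $\trop(Y)$ of multiplicity one.

If the tropical intersection is not proper, one compares the two sides on a connected component $C$ of $\trop(X)\cap\trop(X')$, after taking closures in a toric variety $X(\Delta)$ whose fan compactifies $C$. For $Y=T$, Osserman and Rabinoff \cite{OR} did this for finite algebraic intersections. X.~He \cite[Theorem 1.2]{He} then allowed intersections of any dimension: the part of the refined product $\ol X\cdot\ol X'$ over $\ol C$ tropicalizes to a cycle which is rationally equivalent, in the tropical toric variety $\NR(\Delta)$, to the closure of the stable intersection on $C$. For $Y\neq T$ the same paper obtains an equality of intersection numbers when the algebraic intersection is finite and $C$ lies in the interior of one facet of multiplicity one \cite[Theorem 1.4]{He}.

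Other comparison theorems also need control of the ambient space at every point. Brugall\'e and Shaw \cite{BS} treat curves in a linear plane. Cartwright \cite{Car} treats curves and divisors in a regular semistable degeneration whose strata span the numerical classes of curves and divisors on every component. On the tropical side, Shaw \cite{Sha} and Fran\c cois and Rau \cite{FR} constructed an intersection product on smooth, that is locally matroidal, tropical varieties. On a singular tropical variety one can still intersect with piecewise polynomials; see \cite{Est,Fra}.

In this paper we let $C$ run through singular points of $\trop(Y)$, and we determine how large the singular locus may be. Throughout, $Y\subseteq T$ is a reduced closed subscheme of pure dimension $d$, and $X,X'\subseteq Y$ are closed subschemes of pure dimension. We put
$$c=d-\dim X',\qquad r=\dim X-c,$$
and we assume that the expected dimension $r$ is nonnegative. We call a point $u\in\trop(X')$ \emph{admissible} if the following hold in a neighborhood of $u$:
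\begin{enumerate}
\item[(A1)] the singular locus of $\trop(Y)$ has codimension greater than $2c$;
\item[(A2)] $\trop(X')$ is \emph{Cartier}, meaning that $\trop(X')=\varphi\cdot\trop(Y)$ for a rational linear combination $\varphi$ of products of $c$ piecewise linear functions.
\end{enumerate}
These conditions concern only the tropical varieties; in particular $\varphi$ need not come from equations of $X'$. Both are automatic at smooth points of $\trop(Y)$. Near an admissible point we show that $\varphi\cdot\trop(X)$ is independent of $\varphi$, and we take it as the definition of $\trop(X)\cdot\trop(X')$.

Let $i_{\ol C}\colon\ZC\to\ol X\cap\ol X'$ be the inclusion of the open and closed subscheme lying over $\ol C$. The refined product $i_{\ol C}^*(\ol X\cdot\ol X')\in A_r(\ZC)$, taken in $\ol Y$, is defined as soon as $\ol Y$ is smooth at the points of $\ZC$. This will be our only smoothness hypothesis on the algebraic side.

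\begin{thm}\label{intro1}
Assume that $r=0$ and that every point of $C$ is admissible. Let $\Delta$ be a compactifying fan for $C$ such that $\ol Y$ is smooth at the points of $\ZC$. Then
$$\int_{\ZC}i_{\ol C}^*(\ol X\cdot\ol X')=\sum_{u\in C}i(u,\trop(X)\cdot\trop(X');\trop(Y)).$$
\end{thm}

The smoothness hypothesis is vacuous when $\ZC$ is empty. So if the right hand side is nonzero, then some point of $\ol X\cap\ol X'$ tropicalizes to $\ol C$, however singular $Y$ may be. In positive expected dimension we can also allow points about which nothing is assumed.

\begin{thm}\label{intro2}
Assume that the non-admissible points of $C$ form a set of dimension less than $r$. Let $\Delta$ be a compactifying fan for $C$ such that $X(\Delta)$ is smooth and projective and $\ol Y$ is smooth at the points of $\ZC$. Then the product on the admissible part of $C$ extends uniquely to a tropical cycle $\trop(X)\cdot\trop(X')|_C$ on $C$, and
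$$[\trop(i_{\ol C}^*(\ol X\cdot\ol X'))]=[\ol{\trop(X)\cdot\trop(X')|_C}]\in A_r(\NR(\Delta))_{\mathbb Q}.$$
\end{thm}

The group $A_r(\NR(\Delta))$ is torsion free, so for $Y=T$ this is \cite[Theorem 1.2]{He}. When $C$ lies inside a facet of multiplicity one, Theorem \ref{intro1} gives \cite[Theorem 1.4]{He} without its finiteness assumption. For proper tropical intersections we get an equality of cycles (Corollary \ref{proper}). As in \cite{He}, the rational equivalence is taken in $\NR(\Delta)$. We do not prove that it can be supported on $\ol C$, as it can for plane curves by Morrison \cite{Mor}.

The idea of the proof is to attach two cohomology classes to $X'$ on the special fiber of a toric degeneration of $Y$. One is glued from the local cocycles $\varphi$. The other is a cycle class with values in the nearby cycles of the intersection complex. Condition (A1) lets us compare them on the strata of dimension at most $2c$. We know nothing about the larger strata except that they are affine, but by Artin's vanishing theorem this suffices for a class of degree $2c$. The combination of affine strata and weights goes back to Hacking's work \cite{Hac} on sch\"on varieties, and the lifting of cycles to intersection cohomology is due to \cite{BBFGK}. Theorems \ref{intro1} and \ref{intro2} are proved as Theorems \ref{main0} and \ref{mainr}.

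In Section 6 we show that the hypotheses are sharp. The roles of $X$ and $X'$ can be exchanged, so it is natural to let $X'$ have the smaller codimension, which means $d\geq 2c+r$.

\begin{thm}\label{intro3}
$(1)$ Let $c\geq1$, $r\geq0$ and $d\geq 2c+r$. There exist a smooth $Y$, a subvariety $X'$, and two choices $X_+,X_-$ of $X$ with the same tropicalization, such that $\trop(Y)$ is smooth in codimension $2c-1$, $\trop(X')$ is Cartier everywhere, $\dim C=r$, and the left hand side in Theorem \ref{intro2} is nonzero for $X_+$ and zero for $X_-$.

$(2)$ Suppose that $\trop(Y)$ and $\trop(X')$ are fans and that $\trop(Y)$ is smooth in codimension $2c$. Let $X$ range over the $c$-dimensional subschemes of $Y$ whose tropicalization is a fan. Then the number $\int_{\ZC}i_{\ol C}^*(\ol X\cdot\ol X')$, whenever defined, depends only on $\trop(X)$ if and only if $\trop(X')$ is Cartier.
\end{thm}

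By (1), if we replace $2c$ by $2c-1$, or allow an exceptional set of dimension $r$, then no formula in terms of the three tropicalizations can hold.

\subsection*{Notations}
We write $R$, $\kappa$ and $G$ for the valuation ring, the residue field and the value group of $K$. The lattices of characters and cocharacters of $T$ are $M$ and $N$. Polyhedra are integral $G$-affine, polyhedral complexes are finite, and tropical cycles have rational weights. The empty set has dimension $-\infty$. The recession cone of a polyhedron $P$ is $\rho(P)$, and the star of a tropical cycle $A$ at a point $u$ is $A_u$. For $W\subseteq T$ and $G$-rational $u$, the initial degeneration $\ini_uW\subseteq T_\kappa$ satisfies $\trop(\ini_uW)=\trop(W)_u$. For a cone $\tau\in\Delta$ we denote the corresponding orbits by $\cO(\tau)\subseteq X(\Delta)$ and $O(\tau)=\NR/\mathbb R\tau\subseteq\NR(\Delta)$. We write $i(u,\trop(X)\cdot\trop(X');\trop(Y))$ for the weight at $u$ of a zero dimensional tropical product.

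\section{Preliminaries}

We collect here the facts on toric geometry and cohomology that the proofs rely on.

\subsection{Cocycles}
A \emph{piecewise linear function} is a continuous function $\phi$ on $\NR$ which has the form $\langle m,\cdot\rangle+a$, with $m\in M$ and $a\in G$, on each cell of some polyhedral decomposition. Its corner locus $\phi\cdot A$ on a tropical cycle $A$ is defined in \cite{AR}; we choose the sign so that concave functions cut out effective cycles. These operations are local and commute with each other, and $\phi\cdot A$ is the stable intersection of $A$ with $\phi\cdot\NR$.

By a \emph{cocycle} of degree $c$ we mean a formal rational linear combination of products of $c$ piecewise linear functions (cf.\ \cite{Fra}). It is \emph{defined on} a complex if these functions are affine on its cells, and \emph{conical} if they are linear on the cones of a fan.

An integral conewise linear function on a fan $\Lambda$ determines a line bundle on $X(\Lambda)$. Hence a conical cocycle $\varphi$ on $\Lambda$ determines a polynomial $[\varphi]$ in first Chern classes. If $\Lambda$ is complete and $W\subseteq T_\kappa$ has pure dimension $\deg\varphi$, then by \cite{FS,Kat}
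\begin{equation}\label{degree}
\int_{\ol W}[\varphi]=\deg(\varphi\cdot\trop(W)).
\end{equation}
If $\Lambda$ is also unimodular, then $[\varphi]\mapsto\varphi\cdot\NR$ identifies $A^*(X(\Lambda))_{\mathbb Q}$ with the ring of balanced weighted subfans of $\Lambda$. By Poincar\'e duality, such a subfan is determined by its degrees against the cocycles on $\Lambda$.

\subsection{Compactifying fans}
Fix polyhedral structures on $\trop(Y)$, $\trop(X)$ and $\trop(X')$. The intersections of their cells give a polyhedral structure on $C$, and the three stars are constant along the relative interior of each cell of $C$. Following \cite{OR}, a fan $\Delta$ is \emph{compactifying} for $C$ if the recession cone of every cell of $C$ is a union of cones of $\Delta$. Then $\ol C\subseteq\NR(\Delta)$ is compact, so it does not change when we enlarge $\Delta$ to a complete fan.

We have $\trop(\ol W)=\ol{\trop(W)}$ for every $W\subseteq T$. For a polyhedron $P$, the set $\ol P\cap O(\tau)$ is the image of $P$ in $O(\tau)$ if $\rho(P)$ meets $\relint(\tau)$, and is empty otherwise \cite[Lemma 3.9]{OR}. The next lemma and the first part of the following one are also essentially contained in \cite[\S\S3--4]{OR}.

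\begin{lem}\label{closures}
Let $P$ and $Q$ be polyhedra. Assume that $\rho(Q)$ is a union of cones of $\Delta$, and that so is $\rho(P\cap Q)$ if $P\cap Q\neq\emptyset$. If $z\in\ol P\cap\ol Q\cap O(\tau)$, then $z\in\ol{P\cap Q}$ and $\tau\subseteq\rho(P\cap Q)$.
\end{lem}

\begin{proof}
We have $\tau\subseteq\rho(Q)$. Choose $p\in P$ and $q\in Q$ mapping to $z$, and $w\in\rho(P)\cap\relint(\tau)$. For large $t$ the point $p+tw$ lies in $q+\tau$, hence in $P\cap Q$, and it converges to $z$. The cone $\rho(P\cap Q)$ contains $w$, so it contains $\tau$.
\end{proof}

\begin{lem}\label{boundary}
Let $\Delta$ be a compactifying fan for $C$.

$(1)$ $\ol C$ is open in $\ol{\trop(X)}\cap\ol{\trop(X')}$. The points of $\ol X\cap\ol X'$ over $\ol C$ form an open and closed subscheme $\ZC$, which is proper over $K$.

$(2)$ Let $\pi\colon X(\wh\Delta)\to X(\Delta)$ be given by a refinement, and let $\wh X'$ be the closure of $X'$ in $X(\wh\Delta)$. Then $\pi^{-1}(\ol X')=\wh X'$ as sets over a neighborhood of $\ZC$.
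\end{lem}

\begin{proof}
We may assume that $\Delta$ is complete. Let $z\in\ol C\cap O(\tau)$, and let $P$ and $P'$ be cells of $\trop(X)$ and $\trop(X')$ whose closures contain $z$. Applying Lemma \ref{closures} twice, starting from a cell of $C$, we get
\begin{equation}\label{recession}
P\cap P'\subseteq C\qquad\text{and}\qquad\tau\subseteq\rho(P)\cap\rho(P').
\end{equation}
Hence $\ol P\cap\ol P'$ and $\ol{P\cap P'}$ agree on the open set $\bigcup_{\tau'\preceq\tau}O(\tau')$, so $\ol C$ is open. The rest of (1) follows because a connected scheme has connected tropicalization.

Let $x\in\ZC\cap\cO(\tau)$ be a closed point. By \eqref{recession}, $\trop(\ol X'\cap\cO(\tau))$ has dimension at most $\dim X'-\dim\tau$ near $\trop(x)$. The same bound therefore holds for $\ol X'\cap\cO(\tau)$ at $x$. So $\ZC$ has a neighborhood $U'$ in $\ol X'$ such that the multiplication map $T\times U'\to X(\Delta)$ is equidimensional. Its target is normal, so it is universally open \cite[14.4.4]{EGA}. Thus its base change $T\times\pi^{-1}(U')\to X(\wh\Delta)$ is open, and $U'\cap T$ is dense in $\pi^{-1}(U')$. This proves (2).
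\end{proof}

\subsection{Toric schemes}\label{schemes}
We use the following facts from \cite[\S7, \S\S11--13]{Gub}. A decomposition $\Sigma$ of $\NR$ into pointed polyhedra defines a proper flat toric scheme $\cT$ over $R$. Its generic fiber is the toric variety of the recession fan of $\Sigma$. Its special fiber $\cT_s$ has one orbit $\cO(\sigma)$, of codimension $\dim\sigma$, for each cell $\sigma$. The closure of $\cO(\sigma)$ is the union of the $\cO(\sigma')$ with $\sigma'\supseteq\sigma$, and it is the toric variety of the quotient fan $\Star_\Sigma(\sigma)$. In particular subcomplexes of $\Sigma$ correspond to open subsets of $\cT_s$.

A piecewise linear function defined on $\Sigma$ gives a line bundle on $\cT$. So a cocycle $\varphi$ on $\Sigma$ has a class $[\varphi]$ on $\cT$. Its restriction to $\ol{\cO(\sigma)}$ is $[\varphi^\sigma]$, where $\varphi^\sigma$ is the conical cocycle on $\Star_\Sigma(\sigma)$ induced by the germs of the functions along $\sigma$, after subtracting affine functions.

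Let $W\subseteq T$ be a closed subscheme of pure dimension with closure $\mathcal W\subseteq\cT$. The \emph{stratum} $W_\sigma=\mathcal W\cap\cO(\sigma)$ is nonempty exactly when $\relint(\sigma)$ meets $\trop(W)$. For a suitable $\Sigma$, and then for all its refinements, $\trop(W)$ is a subcomplex and the multiplication map $T_R\times\mathcal W\to\cT$ is flat. In that case:
\begin{itemize}
\item its fiber over a closed point of $\cO(\sigma)$ is isomorphic to $\ini_uW\cong W_\sigma\times\mathbb G_m^{\dim\sigma}$, for any $G$-rational $u\in\relint(\sigma)$;
\item $\trop(W_\sigma)$ is the quotient of $\trop(W)_u$ by the linear space parallel to $\sigma$;
\item $\mathcal W\cap\ol{\cO(\sigma)}$ is the closure $\ol W_\sigma$ of $W_\sigma$.
\end{itemize}

\subsection{\'Etale cohomology}\label{etale}
Let $L=\ol{\mathbb Q}_\ell$, where $\ell$ is invertible in $R$. We use cycle classes with supports and their compatibility with proper push forward and refined intersections; see \cite[Cycle]{SGA} and \cite[Chapter 19]{Ful}.

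Suppose we are given finitely many separated schemes of finite type over $\kappa$, together with finitely many morphisms, subschemes and line bundles. Spread them out over a finitely generated subring of $\kappa$, localized so that the cohomology sheaves with compact support are lisse. The Frobenius element $\mathrm{Fr}$ of a closed point then acts on the cohomology. We write
$$\Htop(W)\subseteq H^{2c}_c(W,L(c))$$
for its generalized eigenspace with eigenvalue $1$. It contains all Galois invariant classes, such as polynomials of degree $c$ in the first Chern classes of the given line bundles when $W$ is proper. In each argument, $\mathrm{Fr}$ is chosen once for all the data that occur.

\begin{lem}\label{weights}
Let $W$ be proper over $\kappa$.

$(1)$ For $W'\subseteq W$ closed, the sequence $0\to\Htop(W\setminus W')\to\Htop(W)\to\Htop(W')$ is exact.

$(2)$ For $W_0\to W$ proper and surjective, $\Htop(W)$ is the equalizer of the two maps $\Htop(W_0)\rightrightarrows\Htop(W_0\times_WW_0)$.
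\end{lem}

\begin{proof}
By \cite[3.3.1]{De2} the weights of $H^i_c(-,L(c))$ are at most $i-2c$, so $1$ is not an eigenvalue of $\mathrm{Fr}$ for $i<2c$. Taking a generalized eigenspace is exact. Apply it to the long exact sequence of the pair for (1). For (2), apply it to the spectral sequence of proper cohomological descent, of which only finitely many terms affect degree $2c$.
\end{proof}

The next lemma is the source of the number $2c$.

\begin{lem}\label{lefschetz}
Let $W$ be a closed subscheme of $\cT_s$, or of a toric variety over $\kappa$, with strata $W_\sigma=W\cap\cO(\sigma)$. Let $\mathcal F$ be a complex on $W$ such that $\mathcal F[e]$ is perverse. Let $\Omega$ be a locally closed union of strata, and $S$ the union of the strata with $\dim\sigma\geq e-2c$. Then the restriction
$$H^{2c}_c(\Omega,\mathcal F)\to H^{2c}_c(\Omega\cap S,\mathcal F)$$
is injective.
\end{lem}

\begin{proof}
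A neighborhood of $\cO(\sigma)$ in the ambient scheme is the product of $\cO(\sigma)$ with a scheme of dimension $\dim\sigma$, and the orbit corresponds to a closed point of the second factor. A system of parameters at this point shows that $W_\sigma$ is locally cut out in $W$, as a set, by $\dim\sigma$ equations. Restriction to the zero set of one equation has perverse amplitude $[-1,0]$ by \cite[4.1.10]{BBD}. Thus $\mathcal F|_{W_\sigma}$ lies in perverse degrees at least $e-\dim\sigma$.

Since $W_\sigma$ is affine, Artin's theorem \cite[\S4.1]{BBD} gives $H^i_c(W_\sigma,\mathcal F)=0$ for $i<e-\dim\sigma$. This applies with $i=2c$ to every stratum outside $S$. Hence $H^{2c}_c(\Omega\setminus S,\mathcal F)=0$, and the lemma follows.
\end{proof}

Now let $W$ be reduced, proper and of pure dimension $e$ over an algebraically closed field. Let $\cI$ be its intersection complex, normalized so that $\cI[e]$ is perverse and $\cI=L$ on the smooth locus $W^{\mathrm{sm}}$. By \cite{dJ} there is a morphism $f\colon\wt W\to W$ such that $\wt W$ is smooth and projective and is the disjoint union of generically \'etale alterations of the components of $W$. We write $f_\flat$ for the push forward in which each component of $\wt W$ is weighted by the inverse of its degree. The following argument is that of \cite{Web}.

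\begin{lem}\label{IC}
There are morphisms $a\colon\cI\to Rf_*L$ and $b\colon Rf_*L\to\cI$ such that $\iota=b\circ f^*\colon L\to\cI$ satisfies $a\circ\iota=f^*$. Over $W^{\mathrm{sm}}$ we have $\iota=\mathrm{id}$ and $b=f_\flat$.
\end{lem}

\begin{proof}
Over a dense smooth open set on which $f$ is finite \'etale, the maps $f^*$ and $f_\flat$ make $L$ a direct summand of $f_*L$. By the decomposition theorem \cite{BBD}, they extend to morphisms $a$ and $b$. Morphisms $L\to Rf_*L$ are locally constant functions on $\wt W$. Over $W^{\mathrm{sm}}$, morphisms $Rf_*L\to L$ are locally constant functions on $f^{-1}(W^{\mathrm{sm}})$, since $f^!L=L$ there. So all three identities can be checked on the dense open set, where they hold by construction.
\end{proof}

Finally we need the perversity of nearby cycles, in the following form \cite[Theorems 1.7 and 1.9]{HS}. Let $\mathcal W$ be separated and of finite presentation over $R$, and let $j$ be the inclusion of its generic fiber. If $\mathcal P$ is a perverse sheaf on the generic fiber, then $Rj_*\mathcal P$ is constructible and its restriction to the special fiber is perverse. Recall that a flat $R$-scheme of finite type is of finite presentation.

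\section{Tropical Intersection Theory at Singular Points}

In this section we define the tropical product near an admissible point. The main step is to show that a cocycle which cuts out the zero cycle also vanishes in cohomology.

\subsection{Smooth points}

\begin{defn}
A fan cycle $A$ is \emph{matroidal} if for some $j\geq0$ the product $A\times\mathbb R^j$ is, in suitable lattice coordinates, the Bergman fan of a loopless matroid with all weights one. A tropical cycle $A$ of dimension $e$ is \emph{smooth} at $u$ if $A_u$ is matroidal, and \emph{singular} at the other points of its support. It is \emph{smooth in codimension $m$} if its singular locus has dimension less than $e-m$.
\end{defn}

Stars of matroidal fans are matroidal \cite[Proposition 2]{AK}, and so are their quotients by rational subspaces of the lineality space. Gross and Shokrieh \cite{GS} proved that $A^*(X(\Lambda))$ satisfies Poincar\'e duality for every unimodular fan $\Lambda$ whose support is a Bergman fan. Multiplying by the fan of $(\mathbb P^1)^j$, we see that the same holds when the support is a matroidal fan $A$. Explicitly:
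\begin{equation}\label{PD}
[\varphi]\mapsto\varphi\cdot A\ \text{ is a bijection from }A^*(X(\Lambda))_{\mathbb Q}\text{ to the balanced weighted subfans of }\Lambda.
\end{equation}

The following lemma is a version of the fact that varieties with matroidal tropicalization are sch\"on \cite{KS}. We give a proof that works over $K$, along the lines of \cite[Lemma 6.2]{He}.

\begin{lem}\label{smoothinitial}
If $\trop(Y)$ is smooth at a $G$-rational point $u$, then $\ini_uY$ is smooth, and its product with some torus is an open subset of an affine space.
\end{lem}

\begin{proof}
By \eqref{PD}, every $d$-dimensional fan cycle supported on $\trop(Y)_u$ is a multiple of $\trop(Y)_u$. The latter has weight one, so $\ini_uY$ is irreducible and generically reduced. A subvariety of a torus whose tropicalization is a Bergman fan of weight one is the complement of a hyperplane arrangement \cite[Proposition 4.2]{KP}. Thus the lemma holds for $(\ini_uY)_{\mathrm{red}}$, and it remains to show that $\ini_uY$ is reduced.

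Translate so that $u=0$, and let $\cY$ be the closure of $Y$ in $T_R$. For a closed point $y\in\cY_s=\ini_uY$, choose a morphism $\cY\to\mathbb A^d_R$ whose restriction to $(\cY_s)_{\mathrm{red}}$ is \'etale at $y$. It is quasi-finite near $y$, so it induces a finite map $A\to B$ of henselized local rings, where $A$ is a normal domain. The scheme $\cY$ is reduced and each of its components through $y$ dominates $\mathbb A^d_R$, so $B$ is torsion free over $A$. Since $\cY_s$ is generically reduced, the fiber of $B$ at the prime $\mathfrak m_RA$ has dimension one. By Nakayama's lemma $B$ has rank one, and normality gives $A=B$. Hence $\cY_s$ is regular at $y$.
\end{proof}

\subsection{The product at admissible points}

\begin{prop}\label{rigidity}
Let $W$ be a closed subscheme of pure dimension $e$ of a torus over $\kappa$ such that $\trop(W)$ is smooth in codimension $2c$. Let $\psi$ be a conical cocycle of degree $c$ on a complete fan $\Lambda$. If $\psi\cdot\trop(W)=0$, then $[\psi]=0$ in $H^{2c}(\ol W,L(c))$.
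\end{prop}

\begin{proof}
By Lemma \ref{weights}(2) we may refine $\Lambda$. So assume that $\Lambda$ is unimodular and that $\trop(W)$ is the support of a subfan $\Lambda_W$. Let $\tau\in\Lambda_W$ have dimension at least $e-2c$. Then the weighted fan $\Star_{\Lambda_W}(\tau)$ is matroidal, and $\psi^\tau$ cuts out the zero cycle on it. By \eqref{PD}, $[\psi]$ vanishes on the toric variety of this fan, which contains $\ol W\cap\ol{\cO(\tau)}$.

Let $S$ be the union of these closed subsets. Lemma \ref{weights}(2) gives $[\psi]|_S=0$. Take $f$, $\cI$, $a$ and $\iota$ as in Lemma \ref{IC} for $\ol W_{\mathrm{red}}$. The class $\iota[\psi]\in H^{2c}(\ol W,\cI(c))$ restricts to zero on $S$, so it is zero by Lemma \ref{lefschetz}. Therefore $f^*[\psi]=a\iota[\psi]=0$, and Lemma \ref{weights}(2) gives $[\psi]=0$.
\end{proof}

\begin{defn}\label{product}
We say that $\trop(X')$ is \emph{Cartier} at $u$ if $\trop(X')_u=\varphi\cdot\trop(Y)_u$ for a conical cocycle $\varphi$ of degree $c$. If in addition $\trop(Y)_u$ is smooth in codimension $2c$, we call $u$ \emph{admissible}. Near such a point we define $\trop(X)\cdot\trop(X')$ to be the cycle $u+\varphi\cdot\trop(X)_u$.
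\end{defn}

Admissibility is an open condition, since the germs of $\varphi$ serve at nearby points.

\begin{cor}
The cycle in Definition \ref{product} does not depend on $\varphi$. Hence these local cycles glue over the set of admissible points.
\end{cor}

\begin{proof}
We may assume that $u$ is $G$-rational. Let $\psi$ be the difference of two choices. By Proposition \ref{rigidity}, $[\psi]$ vanishes on the closure of $\ini_uY$ for every sufficiently fine complete fan, so it vanishes on the closure of $\ini_uX$. By \eqref{degree}, $\psi\cdot\trop(X)_u$ has degree zero against every conical cocycle of degree $r$. Thus it is zero.
\end{proof}

By \eqref{PD}, every point of $\trop(X')$ at which $\trop(Y)$ is smooth is admissible. There our product is that of \cite{Sha,FR}; see \cite{Fra}. For $Y=T$ it is the stable intersection.

\section{The Zero Dimensional Case}

In this section the expected dimension is zero, although $\ZC$ and $C$ may have any dimension.

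\begin{sit}\label{sit0}
We have $r=0$, and $C$ is a connected component of $\trop(X)\cap\trop(X')$ all of whose points are admissible. The fan $\Delta$ is compactifying for $C$, and $\ol Y\subseteq X(\Delta)$ is smooth at the points of $\ZC$.
\end{sit}

\begin{thm}\label{main0}
In Situation \ref{sit0} we have
$$\int_{\ZC}i_{\ol C}^*(\ol X\cdot\ol X')=\sum_{u\in C}i(u,\trop(X)\cdot\trop(X');\trop(Y)).$$
\end{thm}

We begin by choosing a model. We may assume that $\Delta$ is complete. For each cell $P$ of $C$, translate a cocycle as in Definition \ref{product} to a $G$-rational point of $\relint(P)$. This gives a cocycle $\varphi_P$ with $\varphi_P\cdot\trop(Y)=\trop(X')$ in a neighborhood of $\relint(P)$. Choose $\Sigma$ as in \S\ref{schemes} such that:
\begin{itemize}
\item each cell of $\trop(Y)$, $\trop(X)$ and $\trop(X')$ is a union of cells of $\Sigma$, and all $\varphi_P$ are defined on $\Sigma$;
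\item the closures $\cY,\cX,\cX'\subseteq\cT$ of $Y,X,X'$ have flat multiplication maps;
\item the recession fan $\wh\Delta$ of $\Sigma$ is unimodular and refines $\Delta$.
\end{itemize}
The first two conditions are preserved by refinement, and the third is obtained by intersecting with a sufficiently fine unimodular fan. Let $\wh Y,\wh X,\wh X'\subseteq X(\wh\Delta)$ be the generic fibers, and let $\pi\colon\wh Y\to\ol Y$ be the natural map.

From now on $v$ denotes a vertex of $\Sigma$ lying in $C$, and $\varphi_v=\varphi_P$ for the cell $P$ with $v\in\relint(P)$. Put
$$V=\bigcup_v\ol Y_v\subseteq\cY_s.$$
This is proper over $\kappa$. Its strata are the $Y_\sigma$ such that $\sigma\subseteq\trop(Y)$ contains some $v$. For such $\sigma$ and $v$, the admissibility of $v$ shows that $\trop(Y_\sigma)$ is smooth in codimension $2c$ and that
\begin{equation}\label{cut}
\varphi_v^\sigma\cdot\trop(Y_\sigma)=\trop(X'_\sigma).
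\end{equation}
Let $\Omega\subseteq V$ be the union of the strata with $\sigma\subseteq\trop(X')$. It is an open neighborhood of $\cX'\cap V$ in $V$. We first glue the cocycles to a class with compact support in $\Omega$.

\begin{lem}\label{beta}
There is a class $\beta\in\Htop(\Omega)$ whose image in $H^{2c}(\ol Y_v,L(c))$ is $[\varphi_v]$ for every $v$.
\end{lem}

\begin{proof}
If $\ol Y_v\cap\ol Y_{v'}$ is nonempty, it equals $\ol Y_\sigma$ for the smallest cell $\sigma$ containing $v$ and $v'$. By \eqref{cut} and Proposition \ref{rigidity}, $[\varphi_v]$ and $[\varphi_{v'}]$ agree on it. By Lemma \ref{weights}(2) for the cover $\coprod\ol Y_v\to V$, the $[\varphi_v]$ come from a class in $\Htop(V)$.

The closed set $V\setminus\Omega$ is covered by closures $\ol Y_\sigma$ with $X'_\sigma=\emptyset$. Our class vanishes on each of these, again by \eqref{cut} and Proposition \ref{rigidity}. So it vanishes on $V\setminus\Omega$ by Lemma \ref{weights}(2), and it comes from $\Htop(\Omega)$ by Lemma \ref{weights}(1).
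\end{proof}

Next we construct a cycle class for $X'$. Take $f\colon\wt Y\to\wh Y$, $\cI$, $a$, $b$ and $\iota$ as in Lemma \ref{IC}. By Lemma \ref{boundary} there is a smooth open set $U\subseteq\ol Y$ such that $U\cap\ol X\cap\ol X'=\ZC$ and such that $\pi^{-1}(\ol X')=\wh X'$ over $U$.

\begin{lem}\label{xi}
There is a class $\xi\in H^{2c}_{\wh X'}(\wh Y,\cI(c))$ which restricts to $\iota\cl(\wh X')$ on $\wh Y^{\mathrm{sm}}$ and to $\iota\pi^*\cl(\ol X'\cap U)$ on $\pi^{-1}(U)$.
\end{lem}

\begin{proof}
Since $U$ is smooth, the cycle $[\ol X'\cap U]$ has a refined pull back under $\pi f$, supported on $f^{-1}(\wh X'\cap\pi^{-1}(U))$. Taking the closure of a representative, extend it to a class $\zeta\in A_{d-c}(f^{-1}(\wh X'))_{\mathbb Q}$.

The cycle $f_\flat\zeta$ is a combination of the components of $\wh X'$. By the projection formula over $U\cap T$, it agrees with $[\wh X']$ on the components that meet $\pi^{-1}(U)$. Each remaining component is the image of a subvariety of $\wt Y$ of the same dimension. Adding rational multiples of these subvarieties, we arrange that $f_\flat\zeta=[\wh X']$ without changing $\zeta$ over $U$.

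Put $\xi=b(\cl\zeta)$. The first property holds because $b=f_\flat$ over $\wh Y^{\mathrm{sm}}$. The second holds because $\cl\zeta=f^*\pi^*\cl(\ol X'\cap U)$ over $U$ and $bf^*=\iota$.
\end{proof}

Let $j\colon\wh Y\to\cY$ be the inclusion and put $\cK=Rj_*\cI$. By adjunction $\iota$ extends to a morphism $\iota\colon L\to\cK$ on $\cY$, and we have
$$\xi\in H^{2c}_{\wh X'}(\wh Y,\cI(c))=H^{2c}_{\cX'}(\cY,\cK(c)).$$
The restriction of $\xi$ to $V$ is supported on the proper scheme $\cX'\cap V\subseteq\Omega$. It therefore defines a class $\xi_\Omega\in H^{2c}_c(\Omega,\cK(c))$.

\begin{lem}\label{compare}
We have $\xi_\Omega=\iota\beta$.
\end{lem}

\begin{proof}
Let $S\subseteq V$ be the closed union of the strata with $\dim\sigma\geq d-2c$. The restriction of $\cK[d]$ to $\cY_s$ is perverse by \S\ref{etale}. By Lemma \ref{lefschetz} it is enough to prove the equality on $\Omega\cap S$.

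We first lift $\xi$ to constant coefficients near $S$. The smooth locus of the multiplication map $\mu\colon T_R\times\cY\to\cT$ has the form $T_R\times\cY^\circ$. If $Y_\sigma\subseteq S$, then $\trop(Y)$ is smooth along $\relint(\sigma)$. As $\mu$ is flat, Lemma \ref{smoothinitial} shows that $S\subseteq\cY^\circ$. Inside the smooth $\cT$-scheme $T_R\times\cY^\circ$, the subscheme cut out by $T_R\times\cX'$ is flat over $\cT$ of relative codimension $c$. So it has a relative cycle class with supports \cite[Cycle, \S2.3]{SGA}. This class commutes with base change, and it is the usual cycle class when the base is a smooth variety. Restricting it to $\{1\}\times\cY^\circ$ gives
$$\xi^\circ\in H^{2c}_{\cX'\cap\cY^\circ}(\cY^\circ,L(c)).$$
Since $X(\wh\Delta)$ is smooth, the generic fiber of $\cY^\circ$ is smooth, and there $\xi^\circ$ equals $\cl(\wh X')$. Cohomology with coefficients in $\cK$ on an open set is computed on its generic fiber, so Lemma \ref{xi} gives $\xi=\iota\xi^\circ$ on $\cY^\circ$.

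It remains to show that $\xi^\circ$ and $\beta$ have the same image in $H^{2c}_c(\Omega\cap S,L(c))$. By base change, $\xi^\circ|_S$ comes from the relative cycle class of a family of schemes over $\kappa$, so it is Galois invariant. Thus both images lie in $\Htop(\Omega\cap S)$. By Lemma \ref{weights} we may compare them after pulling back to any proper scheme that surjects onto $S$.

Let $Y_\sigma\subseteq S$ with $v\in\sigma$, and let $\Lambda$ be a unimodular refinement of $\Star_\Sigma(\sigma)$. Let $\wt Y_\sigma$ and $\wt X'_\sigma$ be the inverse images of $\cY$ and $\cX'$ under the equivariant map $X(\Lambda)\to\cT$. By flatness they are the closures of $Y_\sigma$ and $X'_\sigma$. The base change of $\mu$ is the smooth map $T_\kappa\times\wt Y_\sigma\to X(\Lambda)$. Hence $\wt Y_\sigma$ is smooth and transverse to the orbits, and $\xi^\circ$ pulls back to $\cl(\wt X'_\sigma)$.

By Lemma \ref{smoothinitial}, each stratum of $\wt Y_\sigma$ becomes an open subset of an affine space after multiplication by a torus. So it is irreducible and its Chow groups of positive codimension vanish. It follows that $A^*(\wt Y_\sigma)$ is spanned by the closures of the strata, which are products of toric divisors. Therefore $[\wt X'_\sigma]=[\psi]$ in $A^c(\wt Y_\sigma)$ for a cocycle $\psi$ on $\Lambda$. Comparing degrees by \eqref{degree}, we get $\psi\cdot\trop(Y_\sigma)=\trop(X'_\sigma)$. Now \eqref{cut} and Proposition \ref{rigidity} give
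$$\cl(\wt X'_\sigma)=[\psi]=[\varphi_v]\in H^{2c}(\wt Y_\sigma,L(c)).$$
The last class is the pull back of $\beta$. As the $\wt Y_\sigma$ cover $S$, this finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main0}]
The special fiber of $\cX\cap\cX'$ is a disjoint union of open and closed subsets, one for each connected component $C'$ of $\trop(X)\cap\trop(X')$. Since $\cX\cap\cX'$ is proper over the henselian ring $R$, this lifts to a decomposition $\cX\cap\cX'=\coprod\mathcal Z_{C'}$. The image under $\pi$ of the generic fiber of $\mathcal Z_{C'}$ tropicalizes into $\ol{C'}$, and $\ol{C'}\cap\ol C=\emptyset$ for $C'\neq C$ by Lemma \ref{boundary}(1). By the choice of $U$, the generic fiber of $\mathcal Z_C$ is therefore the set $\wh X\cap\pi^{-1}(\ZC)$.

Restrict $\xi$ to $\cX$, take the summand supported on $\mathcal Z_C$, and let $\xi_C\in H^{2c}(\cX,\cK(c))$ be its image. Let $\gamma\in H^{2c}(\ol X,L(c))$ be the image of
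$$\cl(\ol X'\cap U)|_{\ol X\cap U}\in H^{2c}_{\ZC}(\ol X\cap U,L(c))=H^{2c}_{\ZC}(\ol X,L(c)).$$
By Lemma \ref{xi} and the compatibility of cycle classes with refined products,
\begin{equation}\label{gamma}
\xi_C|_{\wh X}=\iota\pi^*\gamma\qquad\text{and}\qquad\int_{\wh X}\pi^*\gamma=\int_{\ol X}\gamma=\int_{\ZC}i_{\ol C}^*(\ol X\cdot\ol X').
\end{equation}

The set $\Omega\cap\cX$ is the union of the strata $X_\sigma$ with $\sigma\subseteq C$. It is closed in $\Omega$ and open in $\cX_s$, and it meets $\cX'$ in the special fiber of $\mathcal Z_C$. Restriction, extension by zero and proper base change give maps
$$H^{2c}_c(\Omega,-)\to H^{2c}_c(\Omega\cap\cX,-)\to H^{2c}(\cX_s,-)=H^{2c}(\cX,-).$$
Their composite sends $\xi_\Omega$ to $\xi_C$. Let $\beta_C\in H^{2c}(\cX,L(c))$ be the image of $\beta$. Lemma \ref{compare} gives $\xi_C=\iota\beta_C$, and so $\iota\pi^*\gamma=\iota\beta_C$ on $\wh X$. Applying $a$, we see that $\pi^*\gamma$ and $\beta_C$ have the same pull back to $f^{-1}(\wh X)$. The cycle $[\wh X]$ is the push forward of a rational cycle on $f^{-1}(\wh X)$. Hence
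$$\int_{\wh X}\pi^*\gamma=\int_{\wh X}\beta_C=\int_{\cX_s}\beta_C,$$
where the second equality holds because $\cX$ is flat and proper over $R$.

The cycle $[\cX_s]$ is the sum of the $[\ol X_w]$ over all vertices $w$ of $\Sigma$. If $w\notin C$, then $\ol X_w$ is disjoint from $\Omega\cap\cX$, so $\beta_C$ vanishes on it. If $w=v\in C$, then $\beta_C$ restricts to $[\varphi_v]$ by Lemma \ref{beta}. By \eqref{degree},
$$\int_{\cX_s}\beta_C=\sum_v\int_{\ol X_v}[\varphi_v]=\sum_v i(v,\trop(X)\cdot\trop(X');\trop(Y)).$$
The tropical product on $C$ is supported at vertices of $\Sigma$, since all $\varphi_P$ are defined on $\Sigma$. Together with \eqref{gamma} this proves the theorem.
\end{proof}

\section{The Positive Dimensional Case}

We now allow any $r\geq0$. As in \cite[\S5]{He}, we cut with ample divisors to reduce to $r=0$. We move the divisors so that they avoid the non-admissible points, and we use the same freedom to prove the balancing condition at those points.

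\begin{sit}\label{sitr}
$C$ is a connected component of $\trop(X)\cap\trop(X')$, and the subcomplex $E\subseteq C$ of non-admissible points has dimension less than $r$. The fan $\Delta$ is compactifying for $C$, the variety $X(\Delta)$ is smooth and projective, and $\ol Y$ is smooth at the points of $\ZC$.
\end{sit}

The germ of $\trop(X)\cdot\trop(X')$ at a point of $C\setminus E$ depends only on the three stars, so it is constant along the relative interior of each cell. The product therefore assigns a weight to every $r$-dimensional cell of $C$. Let $\Gamma=\trop(X)\cdot\trop(X')|_C$ be the resulting weighted complex. It is balanced outside $E$. Let $\alpha\in A_r(X(\Delta))$ be the push forward of $i_{\ol C}^*(\ol X\cdot\ol X')$.

Call a piecewise linear function $\phi$ \emph{ample} if it is concave and the convex hull of its slopes is the polytope $P_D$ of an ample invariant divisor $D=D_\phi$ on $X(\Delta)$. The cells of its corner locus $F_\phi$ then have recession cones in $\Delta$. Call ample functions $\phi_1,\dots,\phi_r$ \emph{general} if any collection of cells, consisting of at most one from each $F_{\phi_i}$ and one from $\trop(X)$ or $C$, meets transversally. This can be achieved by arbitrarily small $G$-rational translations. It implies that $F=\bigcap_iF_{\phi_i}$ is disjoint from $E$.

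\begin{lem}\label{slice}
In Situation \ref{sitr}, for general ample functions $\phi_1,\dots,\phi_r$ we have
$$\deg(D_{\phi_1}\cdots D_{\phi_r}\cdot\alpha)=\deg(\phi_1\cdots\phi_r\cdot\Gamma),$$
where the right hand side is computed on $\NR\setminus E$.
\end{lem}

\begin{proof}
The Laurent polynomials with tropicalization $\phi_i$ are Zariski dense in the space of sections of the base point free divisor $D_{\phi_i}$. So we can choose such polynomials $h_1,\dots,h_r$ that form a regular sequence on $\ol X$ whose zero scheme has no component in the toric boundary. Let $X_1\subseteq X$ be their zero scheme in $T$. It has pure dimension $c$, and $[\ol X_1]$ is the intersection of $[\ol X]$ with the divisors of these sections. Tropicalization commutes with tropically proper intersections in $T$ \cite[\S5]{OP}. Hence $\trop(X_1)=\phi_1\cdots\phi_r\cdot\trop(X)$, and its support is $\trop(X)\cap F$.

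The set $C\cap F$ is a union of connected components of $\trop(X_1)\cap\trop(X')$. Its points are admissible, and $\Delta$ is compactifying for it. Lemma \ref{closures} gives $\ol C\cap\bigcap_i\ol F_{\phi_i}=\ol{C\cap F}$. So the part of $\ol X_1\cap\ol X'$ over $\ol{C\cap F}$ is $\ol X_1\cap\ZC$, and $\ol Y$ is smooth there. By the commutativity of refined intersections, the degree of $\ol X_1\cdot\ol X'$ on this part is the left hand side of the lemma. Near a point of $C\cap F$, with $\varphi$ a local cocycle cutting out $\trop(X')$, we have
$$\trop(X_1)\cdot\trop(X')=\varphi\cdot\phi_1\cdots\phi_r\cdot\trop(X)=\phi_1\cdots\phi_r\cdot\Gamma.$$
Now apply Theorem \ref{main0} to each component of $C\cap F$.
\end{proof}

\begin{thm}\label{mainr}
In Situation \ref{sitr} the complex $\Gamma$ is balanced, and
$$[\trop(i_{\ol C}^*(\ol X\cdot\ol X'))]=[\ol\Gamma]\in A_r(\NR(\Delta))_{\mathbb Q}.$$
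\end{thm}

\begin{proof}
We first check balancing at an $(r-1)$-dimensional cell $Q\subseteq E$. Choose a $G$-rational point $p\in\relint(Q)$, and lattice coordinates $x_1,\dots,x_n$ centered at $p$ such that $Q$ is parallel to the span of the first $r-1$ axes. Near $p$, the complex $\Gamma$ is the product of this span with a weighted one dimensional fan in the remaining coordinates. Let $e_i$ be the primitive generators of its rays and $w_i$ their weights. We must show that $\sum_iw_i\langle m,e_i\rangle=0$ for all $m\in M$.

For small $\epsilon>0$ in $G$, consider
$$\eta(x)=\max\{0,\min\{\epsilon+\langle m,x\rangle,\ 2\epsilon-\|x\|_\infty\}\}.$$
This function is supported in a small neighborhood of $p$, and near $p$ it is affine with slope $m$.

Every concave piecewise linear function $\phi$ agrees with an ample function on a given bounded set. Indeed, one can take the minimum of $\phi$ and $t+\min_{m'\in P_D}\langle m',\cdot\rangle$, where $P_D$ contains all slopes of $\phi$ and $t\in G$ is large. So there are ample functions $\phi_1,\dots,\phi_{r-1}$ with $\phi_i=\min\{0,x_i\}$ near the support of $\eta$. Since $\eta$ is a difference of two concave functions, the same construction gives an ample $\phi_r$ such that $\phi_r+\eta$ is concave. Then $\phi_r+\eta$ is ample with the same divisor.

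After small translations, in which $\phi_r$ and $\eta$ are moved together, Lemma \ref{slice} applies both with $\phi_r$ and with $\phi_r+\eta$. Subtracting the two equalities gives
$$\deg(\eta\cdot\phi_1\cdots\phi_{r-1}\cdot\Gamma)=0,$$
computed outside $E$. Near the support of $\eta$, the complex $\phi_1\cdots\phi_{r-1}\cdot\Gamma$ consists of rays in the directions $e_i$, with weights $w_i$, issuing from a point of $Q$ close to $p$. Along the $i$-th open ray the slope of $\eta$ changes from $\langle m,e_i\rangle$ to $0$. So the degree above is $\sum_iw_i\langle m,e_i\rangle$, and $\Gamma$ is balanced.

By \cite[Lemmas 3.18 and 5.6]{He}, tropicalization induces a ring isomorphism $A_*(X(\Delta))\cong A_*(\NR(\Delta))$, under which the product of $D_\phi$ and $[\ol\Gamma]$ is $[\ol{\phi\cdot\Gamma}]$. Thus Lemma \ref{slice} says that $[\trop(\alpha)]$ and $[\ol\Gamma]$ have the same degree against every product of $r$ ample divisors. These products span $A^r(X(\Delta))_{\mathbb Q}$, so the two classes are equal.
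\end{proof}

When the tropical intersection is proper, we obtain the multiplicity formula of \cite[\S5]{OP} at all admissible points.

\begin{cor}\label{proper}
Let $u$ be an admissible point near which $\trop(X)\cap\trop(X')$ has dimension at most $r$. Let $Z_1,\dots,Z_k$ be the irreducible components of $X\cap X'$ whose tropicalizations contain $u$. If $Y$ is smooth at their generic points, then near $u$
$$\trop(X)\cdot\trop(X')=\sum_j i(Z_j,X\cdot X';Y)\trop(Z_j).$$
Without any smoothness assumption on $Y$, if $u$ lies in the support of $\trop(X)\cdot\trop(X')$, then $u\in\trop(X\cap X')$.
\end{cor}

\begin{proof}
Each $Z_j$ has dimension at most $r$ by the tropical hypothesis, and at least $r$ by smoothness. Let $w$ be a general $G$-rational point near $u$ in an $r$-dimensional cell $P$ of the intersection. Let $T'\subseteq T$ be a subtorus whose lattice $N'$ is complementary to the lattice parallel to $P$.

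By \cite[Theorem 3.6.1]{MS} there is a Zariski dense set of $t\in\trop^{-1}(w)$ for which $\trop(X\cap tT')$ is the stable intersection of $\trop(X)$ and $w+N'_{\mathbb R}$. Choose $t$ in this set so that $tT'$ is in general position with respect to $X$ and the $Z_j$, and avoids the singular points of $Y$ on the $Z_j$. Apply Theorem \ref{main0} to $X\cap tT'$ and $X'$, with $C=\{w\}$ and $\Delta=\{0\}$; if $w\notin\trop(X\cap tT')$, both sides are zero. The tropical side is the weight of $\trop(X)\cdot\trop(X')$ at $w$. By \cite[\S5]{OP}, the part of $Z_j\cdot tT'$ over $w$ has degree equal to the weight of $\trop(Z_j)$ at $w$. So the algebraic side is the weight at $w$ of $\sum_j i(Z_j,X\cdot X';Y)\trop(Z_j)$.

If $u\notin\trop(X\cap X')$, then $k=0$ and the smoothness assumption is vacuous. So the product vanishes near $u$, which proves the last statement.
\end{proof}

\section{Sharpness of the Hypotheses}

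In this section we prove Theorem \ref{intro3}. Put $s(x)=x+x^{-1}$, so that $s(-x)=-s(x)$ and $s(x^{-1})=s(x)$. Our examples are hypersurfaces
$$s(x_1)+\dots+s(x_n)=a,\qquad a\in R,$$
in $\mathbb G_m^n$. The Newton polytope is the cross-polytope, with the trivial subdivision. Its proper faces are unimodular simplices, so the tropicalization is a fan which is smooth away from the origin. Fix $c\geq1$ and a unit $\lambda\in R$ with $\lambda^2\neq1$.

\begin{ex}\label{even}
Let $n=2c+1$ and let $Y$ be the hypersurface with $a=s(\lambda)$. It has dimension $2c$, and $\trop(Y)$ is smooth in codimension $2c-1$. A singular point of $Y$ satisfies $x_i^2=1$ for all $i$, so $Y$ is smooth once we exclude finitely many $\lambda$. It contains the following translates of $c$-dimensional subtori:
\begin{align*}
X'&=\{x_1+x_2=x_3+x_4=\dots=x_{2c-1}+x_{2c}=0,\ x_{2c+1}=\lambda\},\\
X_\pm&=\{x_1=\lambda^{\pm1},\ x_2+x_3=\dots=x_{2c}+x_{2c+1}=0\}.
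\end{align*}
We have $\trop(X_+)=\trop(X_-)$, and this linear space meets $\trop(X')$ only at the origin. The equations force $x_1=x_{2c+1}$ on $X_\pm\cap X'$. Hence $X_+\cap X'$ is the reduced point $(\lambda,-\lambda,\dots,\lambda)$, while $X_-\cap X'$ is empty.
\end{ex}

\begin{lem}\label{excartier}
In Example \ref{even}, $\trop(X')$ is Cartier at every point.
\end{lem}

\begin{proof}
The two fans do not depend on $K$ or $\lambda$, so we may work over $\mathbb C$ with the trivial valuation and general $\lambda$. Let $\Lambda$ be a projective unimodular refinement of the normal fan of the cross-polytope such that $\trop(X')$ is a subfan. Every face polynomial defines a smooth subscheme of the torus, so $\ol Y\subseteq X(\Lambda)$ is a smooth member of a base point free linear system.

The total space of this system is a projective bundle over $X(\Lambda)$. By the global invariant cycle theorem \cite[4.1.1]{De1}, the space $I\subseteq H^{2c}(\ol Y,\mathbb Q)$ of monodromy invariants is therefore the image of $H^{2c}(X(\Lambda),\mathbb Q)$. The monodromy representation is semisimple \cite[4.2.6]{De1} and preserves the intersection form, so $H^{2c}(\ol Y,\mathbb Q)=I\oplus I^\perp$.

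Write the component of $\cl(\ol X')$ in $I$ as $[\varphi]$, where $\varphi$ is a cocycle on $\Lambda$. By \eqref{degree}, the cycles $\varphi\cdot\trop(Y)$ and $\trop(X')$ have the same degree against every cocycle on $\Lambda$. So they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro3}(1)]
Put $e=d-2c\geq r$. Replace the varieties of Example \ref{even} by
$$Y\times\mathbb G_m^e,\qquad X'\times\mathbb G_m^e,\qquad X_\pm\times\mathbb G_m^r\times\{1\}^{e-r}.$$
The ambient tropical variety is still smooth in codimension $2c-1$, and the Cartier condition holds by Lemma \ref{excartier}. The tropical intersection is $C=\{0\}\times\mathbb R^r\times\{0\}$, for which the fan of $(\mathbb P^1)^{n+e}$ is compactifying. For $X_-$ the scheme $\ZC$ is empty. For $X_+$ it is a reduced copy of $(\mathbb P^1)^r$ in the smooth locus of the ambient variety, and its class in $(\mathbb P^1)^{n+e}$ is nonzero.
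\end{proof}

\begin{proof}[Proof of Theorem \ref{intro3}(2)]
Here $C$ is the whole tropical intersection, since it is a fan. If $\trop(X')$ is Cartier, the claim follows from Theorem \ref{main0}.

Suppose that $\trop(X')$ is not Cartier. Then it is not Cartier at the origin, so $\trop(Y)$ is singular there and $d>2c$. For dimension reasons, every component of $X'$ has a point that tropicalizes to a smooth point of $\trop(Y)$. By Lemma \ref{smoothinitial}, $Y$ is smooth at such a point, and hence at the generic points of $X'$.

Choose a projective unimodular fan $\Delta$ that contains $\trop(Y)$ and $\trop(X')$ as weighted subfans. They correspond to the classes $[\ol Y]$ and $[\ol X']$ in $A^*=A^*(X(\Delta))_{\mathbb Q}$, and by assumption $[\ol X']\notin A^c\cdot[\ol Y]$. By Poincar\'e duality there is a class $\psi\in A^{d-c}$ with
$$\psi\cdot[\ol Y]=0\qquad\text{and}\qquad\deg(\psi\cdot[\ol X'])\neq0.$$
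After scaling, write $\psi=\psi_1-\psi_2$, where each $\psi_i$ is a nonempty sum of products of ample invariant divisors.

Represent each factor by a hypersurface with the corresponding Newton polytope and with coefficients of valuation zero. Its torus translates have no base point on $X(\Delta)$. Translate these hypersurfaces successively by elements of $\trop^{-1}(0)$, and let $X_i\subseteq Y$ be the union of the complete intersections given by the terms of $\psi_i$. By \cite[Theorem 3.6.1]{MS}, at each step a Zariski dense set of choices tropicalizes to the stable intersection. So we can arrange that
\begin{itemize}
\item $\trop(X_i)=\psi_i\cdot\trop(Y)$;
\item $\ol X_i\cap\ol X'$ is a finite subset of $Y^{\mathrm{sm}}\subseteq T$, with total intersection multiplicity $\deg(\psi_i\cdot[\ol X'])$.
\end{itemize}
Then $\trop(X_1)=\trop(X_2)$ is a subfan of $\Delta$, so $\Delta$ is compactifying for $C$, and all the intersection points lie over $C$. The two intersection numbers differ by $\deg(\psi\cdot[\ol X'])\neq0$.
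\end{proof}

The last example shows that (A2) does not follow from (A1).

\begin{ex}
Let $n=2c+2$ and let $Y$ be the hypersurface with $a=0$. Now $\trop(Y)$ is smooth in codimension $2c$. Consider
\begin{align*}
X'&=\{x_1+x_2=x_3+x_4=\dots=x_{2c+1}+x_{2c+2}=0\},\\
X_\pm&=\{x_1=\lambda^{\pm1},\ x_2+x_3=\dots=x_{2c}+x_{2c+1}=0,\ x_{2c+2}=-\lambda\}.
\end{align*}
Here $X'$ has codimension $c$ in $Y$ and $X_\pm$ has dimension $c$. As before, $\trop(X_+)=\trop(X_-)$ meets $\trop(X')$ only at the origin. The scheme $X_+\cap X'$ is one reduced point, at which $Y$ is smooth, and $X_-\cap X'$ is empty. By Theorem \ref{main0}, $\trop(X')$ is not Cartier at the origin.
\end{ex}

\end{document}
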